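\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{problem}[thm]{Problem}
\newtheorem*{rem}{Remark}

\newcommand{\Gr}{\mathfrak{Gr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\symdiff}{\bigtriangleup}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title{The maximum order of a graph in which\\ every $k$-subset of vertices is identifying}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Xi(k)$ be the largest order of a graph in which every set of $k$ vertices is identifying. Gravier, Janson, Laihonen and Ranto proved that $2k-o(k)\le\Xi(k)\le 2k-2$. We determine $\Xi(k)$ for all sufficiently large $k$, and for $3\le k\le20$: it equals $2k-2$ when $k$ is odd and $2k-3$ when $k$ is even.

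We also solve their problem on identifying sets of at most $\ell$ vertices. For $\ell\ge2$ the largest order is $k/(1-c_\ell)+O(\sqrt k)$, where $c_\ell=(\ell-1)^{\ell-1}/\ell^\ell$. For $\ell=2,3$ we give upper bounds that are attained for infinitely many $k$. For $\ell\ge4$ the second term is negative and of exact order $\sqrt k$.
\end{abstract}

\section{Introduction}

Identifying sets go back to the work of Karpovsky, Chakrabarty and Levitin \cite{KCL} on fault diagnosis. Gravier, Janson, Laihonen and Ranto \cite{GJLR} asked how large a graph can be if all its vertex sets of a given size are identifying.

All graphs are finite, simple and undirected. For a vertex $x$ of $G=(V,E)$, the closed neighbourhood $N[x]$ consists of $x$ and its neighbours. For $X\subseteq V$ we put $N[X]=\bigcup_{x\in X}N[x]$. We write $\symdiff$ for symmetric difference, $I$ for an identity matrix, $J$ for an all-one matrix, $\one$ for an all-one vector and $\one_A$ for the indicator vector of a set $A$. A \emph{sign matrix} has all its entries in $\{1,-1\}$.

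\begin{defin}
A set $C\subseteq V$ is \emph{$(1,\le\ell)$-identifying} if the sets $N[X]\cap C$, for $X\subseteq V$ with $0\le|X|\le\ell$, are distinct. For $\ell=1$ it is just called \emph{identifying}. For $n\ge k$, the class $\Gr(n,k,\ell)$ consists of the graphs of order $n$ whose $k$-subsets of vertices are all $(1,\le\ell)$-identifying, and
\[
\Xi(k,\ell)=\max\{n:\Gr(n,k,\ell)\ne\emptyset\}.
\]
We omit $\ell$ when it equals $1$.
\end{defin}

The main theorem of \cite{GJLR} states that $\Xi(k)\le2k-2$ for $k\ge2$ and that $\Xi(k)/k\to2$. The exact value is found there for $k\le6$, and for $k=2m^2+1$ whenever there is a regular symmetric Hadamard matrix of order $4m^2$ with positive diagonal and positive row sums. We are not aware of a later improvement. Our first result settles all but finitely many cases.

\begin{thm}\label{Tmain}
For all sufficiently large $k$, and also for $3\le k\le20$,
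\begin{equation}\label{formula}
\Xi(k)=\begin{cases}2k-2&\text{if $k$ is odd},\\ 2k-3&\text{if $k$ is even}.\end{cases}
\end{equation}
The right-hand side is an upper bound on $\Xi(k)$ for every $k\ge3$.
\end{thm}

We have not computed the threshold, and we do not know whether \eqref{formula} holds for all the values of $k$ in between.

For $\ell\ge2$ it is shown in \cite{GJLR} that $\Xi(k,\ell)/k\le\ell/(\ell-1)$ and $\Xi(k,2)/k\le1+1/\sqrt2$, while the examples given there have order about $k+\log_2k$. The authors ask for $\limsup_k\Xi(k,\ell)/k$, and whether it exceeds $1$. Our second result answers this and extends their main theorem to every $\ell$.

\begin{thm}\label{Tell}
Fix $\ell\ge2$ and let $c_\ell=(\ell-1)^{\ell-1}/\ell^\ell$.
\begin{enumerate}
\item We have $\Xi(k,\ell)=k/(1-c_\ell)+O(\sqrt k)$.
\item We have $\Xi(k,2)\le\frac43k-1$ for $k\ge3$, and $\Xi(k,3)\le\lfloor(27k-21)/23\rfloor$ for $k\ge16$. Each bound is attained for infinitely many $k$.
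\item If $\ell\ge4$, then $\Xi(k,\ell)=k/(1-c_\ell)-\Theta(\sqrt k)$ as $k\to\infty$.
\end{enumerate}
\end{thm}

\begin{rem}
The construction for Theorem~\ref{Tmain} uses several known ideas on Hadamard matrices. Blocks of rank one made from the columns of a Hadamard matrix go back to Kharaghani \cite{Kh}; for related graphs see \cite{HKM}. Craigen \cite{Cr} used Golay sequences to obtain Hadamard matrices with a prescribed odd part, and Lemma~\ref{Lband} is a variant of this method; see \cite{Ve} for symmetric matrices. The closest recent work is that of Young \cite{Yo}, who finds $n-O(n^{3/4})$ orthogonal sign vectors of any length $n$ divisible by $4$. Short sums of Golay lengths, and a Paley matrix whose order is chosen modulo a power of two, occur there as they do here. Those matrices are neither square nor symmetric in general, so they do not define graphs.
\end{rem}

Section~\ref{Sbasic} translates the problem into one on matrices. Section~\ref{Ssmall} treats $k\le20$, and Section~\ref{Supper} gives the new upper bound for even $k$. The graphs for large $k$ are constructed in Section~\ref{Sconstr}. Theorem~\ref{Tell} is proved in Section~\ref{Sell}.

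\section{Some basic results}\label{Sbasic}

Let $d_\ell(G)$ be the minimum of $|N[X]\symdiff N[Y]|$ over all distinct $X,Y\subseteq V$ of size at most $\ell$. A set meets every $k$-subset of $V$ exactly when it has more than $n-k$ elements. Hence, as observed in \cite{GJLR}, a graph of order $n\ge k$ satisfies
\begin{equation}\label{char}
G\in\Gr(n,k,\ell)\iff d_\ell(G)\ge n-k+1.
\end{equation}

The \emph{matrix of $G$} is the sign matrix $M$ with $M_{xy}=1$ if and only if $y\in N[x]$. Every symmetric sign matrix with unit diagonal arises in this way. The sum of row $x$ is $2|N[x]|-n$, and $(M^2)_{xy}=n-2|N[x]\symdiff N[y]|$. For $\ell=1$, condition \eqref{char} therefore takes the following form.

\begin{lemma}\label{Lmatrix}
A graph of order $n\ge k$ with matrix $M$ belongs to $\Gr(n,k)$ if and only if all row sums of $M$ are at least $n-2k+2$ and all off-diagonal entries of $M^2$ are at most $2k-2-n$.
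\end{lemma}

\begin{defin}
A symmetric sign matrix $M$ with unit diagonal is \emph{obtuse} if its row sums are nonnegative and the off-diagonal entries of $M^2$ are nonpositive.
\end{defin}

Thus the graphs in $\Gr(2k-2,k)$ correspond to the obtuse matrices of order $2k-2$.

\begin{lemma}\label{Ladd}
Let $M$ be an obtuse matrix of order $2k-4$. If there is a sign vector $y$ such that $\one\T y\ge0$ and $My$ has no positive entry, then $\Gr(2k-3,k)\ne\emptyset$.
\end{lemma}

\begin{proof}
The matrix $\left(\begin{smallmatrix}M&y\\ y\T&1\end{smallmatrix}\right)$ has row sums at least $-1$, and its distinct rows have inner products at most $1$. Apply Lemma~\ref{Lmatrix}.
\end{proof}

We shall build matrices from simple parts. Let $V$ be partitioned into \emph{cells} $V_x$. For a matrix $P$ indexed by $V$, let $P_{xy}$ now denote its block on $V_x\times V_y$. A \emph{piece} is a symmetric matrix each of whose blocks is zero or a sign matrix. We describe a piece by listing its nonzero blocks, the transposed blocks being understood. The \emph{space used by $P$ at $x$} is the span of the columns of all the blocks $P_{xy}$.

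\begin{lemma}\label{Lpieces}
Consider a family of pieces such that every block position is nonzero in exactly one piece, and at every cell different pieces use orthogonal spaces. Then $M=\sum P$ is a symmetric sign matrix and $M^2=\sum P^2$.
\end{lemma}

\begin{proof}
For different pieces $P,Q$ we have $(PQ)_{xz}=\sum_y(P_{yx})\T Q_{yz}=0$.
\end{proof}

Hadamard matrices whose columns we list are normalized so that the first column is $\one$. We write $(\varepsilon_{\sigma\tau})$, with $\sigma,\tau\in\{+,-\}$, for a fixed Hadamard matrix of order $2$.

We also need Hoeffding's inequality \cite{Ho}. If $S$ is the sum of $m$ numbers drawn without replacement from a list contained in an interval of length $\Lambda$, then
\begin{equation}\label{hoeff}
\mathbb P(|S-\mathbb ES|\ge t)\le2\exp\bigl(-2t^2/(m\Lambda^2)\bigr).
\end{equation}

\section{Small $k$}\label{Ssmall}

The table in \cite{GJLR} gives graphs of the order in \eqref{formula} for all $3\le k\le20$ except $k=7,11,13,15,17,18$. We supply the missing ones. Let $K=\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$.

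\begin{ex}
Let $q\equiv1\pmod4$ be a prime power and let $C$ be the Paley conference matrix of order $q+1$. It is symmetric, has zero diagonal and signs elsewhere, and satisfies $C^2=qI$. The matrix $M=I\otimes J+C\otimes K$ of order $2q+2$ has row sums $2$ and $M^2=I\otimes(2J+2qK)$, so it is obtuse. Hence $\Xi(q+2)=2q+2$, which covers $k=7,11,15$. The graphs are complements of Taylor graphs; for $k=7$ we get the complement of the icosahedron.
\end{ex}

\begin{ex}
Let $H_4=2I-J$ have order $4$. Then $H_4\otimes H_4\otimes K$ is obtuse of order $32$ and has zero row sums. So $\Xi(17)=32$, and Lemma~\ref{Ladd} with $y=\one$ gives $\Xi(18)\ge33$.
\end{ex}

\begin{ex}
Let $\one,f_1,f_2,f_3$ be the columns of a Hadamard matrix of order $4$. Take six cells $i^+,i^-$ $(i\in\Z_3)$ of size $4$. Each diagonal position gets a piece $J$, and each position $(i^+,i^-)$ gets a piece $f_3f_3\T$. For each $i$, one more piece has the blocks $\varepsilon_{\sigma\tau}f_1f_2\T$ at $(i^\sigma,(i+1)^\tau)$. The sum $M$ of the pieces has row sums $4$. By Lemma~\ref{Lpieces}, $M^2$ is block diagonal with blocks
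\[
4J+4f_3f_3\T+8f_1f_1\T+8f_2f_2\T=32I-4(J+f_3f_3\T).
\]
So $M$ is obtuse and $\Xi(13)=24$.
\end{ex}

Together with the bound $\Xi(k)\le 2k-2$ and Theorem~\ref{Teven} below, this proves \eqref{formula} for $3\le k\le20$.

\section{An upper estimate for even $k$}\label{Supper}

The proof begins by splitting the rows according to parity, as in Ehlich's bound for determinants \cite{Eh}. It ends by computing a trace.

\begin{thm}\label{Teven}
If $k\ge4$ is even, then $\Xi(k)\le2k-3$.
\end{thm}

\begin{proof}
Since $\Xi(k)\le2k-2$ by \cite{GJLR}, it suffices to exclude an obtuse matrix $M$ of order $n=2k-2\equiv2\pmod4$. The rows of such a matrix, together with $-\one$, are $2k-1$ sign vectors with pairwise nonpositive inner products. Divide them into two classes by the parity of the number of negative entries. Within a class all inner products are congruent to $2$ modulo $4$, so those of distinct vectors are at most $-2$. The sum of a class of $a$ vectors thus has squared norm at most
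\begin{equation}\label{class}
an-2a(a-1)=2a(k-a).
\end{equation}
Hence the classes have sizes $k$ and $k-1$, and the larger one sums to zero. The sum of the smaller one has odd entries, so its squared norm is at least $n=2(k-1)$. Both classes therefore attain \eqref{class}, and distinct vectors in one class have inner product exactly $-2$. Inner products between the classes are nonpositive and sum to zero, so they all vanish.

Let $A$ be the set of vertices whose rows are in the class of $-\one$, and let $B=V\setminus A$. Both sets are nonempty, and we have shown that
\[
M^2=2kI-2\one_A\one_A\T-2\one_B\one_B\T,\qquad M\one=2\one_A.
\]
If $-\one$ is in the larger class, then $M\one_A=\one$. Otherwise $M\one_B=0$. So the plane $U$ spanned by $\one_A$ and $\one_B$ is invariant under $M$, and the trace of $M$ on $U$ is $0$ or $2$, respectively.

On $U^\perp$, which has even dimension, $M^2=2kI$. The trace of $M$ there is $2j\sqrt{2k}$ for an integer $j$. As the total trace is $2k-2$, we get
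\[
(k-1)^2=2kj^2\qquad\text{or}\qquad(k-2)^2=2kj^2.
\]
The first equation fails modulo $2$. The second implies $k\mid4$, so $k=4$ and $4=8j^2$, which is impossible.
\end{proof}

In particular, the Paley graphs, which belong to $\Gr(q,(q+3)/2)$ by \cite{GJLR}, all have the largest possible order.

\section{The construction for large $k$}\label{Sconstr}

If an obtuse matrix of order $n$ has orthogonal rows, its trace shows that $n$ is a square. To reach all large multiples of $4$ we shall make the inner products strictly negative inside each cell. This leaves room for cells of slightly different sizes. We need three lemmas.

\begin{lemma}\label{Lband}
As $n\to\infty$, there is a power of two $L=n^{o(1)}$, $L\ge4$, with the following property. Let $1\le h,w\le n$, $L\mid h$ and $m\ge w$, and let $D$ consist of $w$ consecutive elements of $\Z_m$. Then there is a matrix $W=(W_{ij})_{i,j\in\Z_m}$ with blocks of order $h$ such that $W_{ij}$ is a sign matrix if $j-i\in D$, is zero otherwise, and
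\[
WW\T=W\T W=hwI.
\]
In particular, taking $m=w=1$, there is a Hadamard matrix of order $h$.
\end{lemma}

\begin{proof}
For a matrix of Laurent polynomials in $z$, let $*$ denote transposition combined with $z\mapsto z^{-1}$. A Golay pair of length $g$ consists of two polynomials $A,B$ of degree $g-1$ with coefficients $\pm1$ and $AA^*+BB^*=2g$. Such pairs exist for all $g=2^a10^b$, $a,b\ge0$ \cite{Tu}. Since $\log_210$ is irrational, for each $\eta\in(0,1)$ and all large $x$ one of these lengths lies in $[(1-\eta)x,x]$. Subtracting greedily, we write any nonnegative integer up to $n$ as a sum of at most $\log n/\log(1/\eta)+O_\eta(1)$ of them. As $\eta$ is arbitrary, $o(\log n)$ terms suffice (cf.\ \cite{Yo} and the references there).

Let $E=\{-(w-1),-(w-3),\dots,w-1\}$. Split its $\lfloor w/2\rfloor$ positive elements into $o(\log n)$ runs of Golay lengths. For a run of length $g$, take a Golay pair in the variable $z^2$. Multiply its members by powers of $z$ so that the exponents of $A$ form the run and those of $B$ form its negative. Then $a=A+B$ and $b=A-B$ satisfy $aa^*+bb^*=4g$. If $w$ is odd, include also the pair $a=b=1$. After padding with zero pairs we have $r$ pairs $(a_i,b_i)$, where $1\le r=o(\log n)$ depends only on $n$, such that
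\[
\sum_{i=1}^r(a_ia_i^*+b_ib_i^*)=2w.
\]
For each $i$ the polynomials $a_i,a_i^*,b_i,b_i^*$ have the same set of exponents, and these $r$ sets partition $E$.

Define $X_0=(0)$ and
\[
X_i=\begin{pmatrix}X_{i-1}&a_iI\\ a_i^*I&-X_{i-1}\end{pmatrix}.
\]
By induction, $X_r^*=X_r$ and $X_r^2=(\sum_i a_ia_i^*)I$. Moreover, each row of $X_r$ consists of zeros and, for each $i$, one entry from $\{\pm a_i,\pm a_i^*\}$. Define $Y_r$ in the same way from the $b_i$. The matrices $X=X_r\otimes I$ and $Y=I\otimes Y_r$ of order $4^r$ commute. With a Hadamard matrix $H$ of order $4^r$, put
\[
F=\begin{pmatrix}XH&YH\\ YH&-XH\end{pmatrix},\qquad q=2\cdot4^r.
\]
Then $FF^*=qwI$, and every entry of $F$ has coefficients $\pm1$ on $E$ and $0$ elsewhere. Thus $z^{w+1}F=\sum_{j=1}^wF_jz^{2j}$ with sign matrices $F_j$ of order $q$.

Let $T$ be the cyclic shift of order $m$. Then $W=\sum_jT^j\otimes F_j$ is as required for $D=\{1,\dots,w\}$, but with blocks of order $q$. A cyclic shift of the block columns gives any other $D$. The case $m=w$ shows that $qw$ is the order of a Hadamard matrix for every $w\le n$. Now let $L=q^2$. If $L\mid h$, replace each block of $W$ by its Kronecker product with a fixed Hadamard matrix of order $h/q$.
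\end{proof}

\begin{lemma}\label{Lbalance}
Let $v_1,\dots,v_m$ be sign vectors of length $s\ge2$. Let $\lambda_1,\dots,\lambda_m$ have mean $\bar\lambda$ and lie in an interval of length $\Lambda>0$. The vectors can be reordered so that every entry of $\sum_j(\lambda_j-\bar\lambda)v_jv_j\T$ has absolute value at most $4\Lambda\sqrt{m\log s}$.
\end{lemma}

\begin{proof}
Order the vectors at random. A given entry equals $2\sum(\lambda_j-\bar\lambda)$, summed over those $j$ for which the two corresponding coordinates of $v_j$ agree. These $j$ form a uniformly random set of a fixed size at most $m$. By \eqref{hoeff}, the bound fails for this entry with probability at most $2s^{-8}$, and there are $s^2$ entries.
\end{proof}

The third lemma is a special case of the prime number theorem for powerful moduli; see Thorner and Zaman \cite[Corollary~3.1 and (3.2)]{TZ}.

\begin{lemma}\label{Lprime}
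Let $x$ be sufficiently large. If $q\le x^{1/10}$ is a power of two and $a$ is odd, then $(x-x^{9/10},x]$ contains a prime congruent to $a$ modulo $q$.
\end{lemma}

\begin{thm}\label{Tconstr}
For every sufficiently large multiple $n$ of $4$ there are an obtuse matrix $M$ of order $n$ and a sign vector $y$ such that $\one\T y\ge0$ and $My$ has no positive entry.
\end{thm}

\begin{proof}
All estimates are for $n\to\infty$ and are uniform over the cells.

\medskip\noindent\emph{1) The cells.}
Take $L$ from Lemma~\ref{Lband}. By Lemma~\ref{Lprime} there is a prime
\[
p\sim\sqrt{63n/128},\qquad p\equiv n-1\pmod{64L}.
\]
Then $p\equiv3\pmod4$, so there is a Paley Hadamard matrix of order $p+1$. Let its columns be $\one,e_1,\dots,e_p$.

Write $n-p-1=64L(ap+b)$ with integers $a,b$, where $|b|\le p/2$, and put $h=aL$. Then $h\sim n/(64p)$, so
\[
p\sim\tfrac{63}2h,\qquad L=h^{o(1)}.
\]
Choose $h_1,\dots,h_p\in\{h-L,h,h+L\}$ with sum $L(ap+b)$ so that each of the three values occurs at least $\lfloor p/6\rfloor$ times. To do so, use one of the outer values $\lfloor p/6\rfloor$ times and the other $\lfloor p/6\rfloor+|b|$ times, according to the sign of $b$.

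We take a cell $V_\infty$ of size $p+1$ and, for each $i=1,\dots,p$, two cells $i^+,i^-$ of size $32h_i$. The total size is $n$. Identify each of $i^+,i^-$ with $\{1,\dots,h_i\}\times\{1,\dots,32\}$. Let $f_0=\one,f_1,\dots,f_{31}$ be the columns of a Hadamard matrix of order $32$, and let $u_0=\one,u_1,\dots,u_{h_i-1}$ be those of a Hadamard matrix of order $h_i$. The vectors $u_r\otimes f_c$ are an orthogonal basis for each of the two cells.

The indices $i$ fall into three \emph{classes} according to the value of $h_i$. For each class put
\[
R=\frac{p-1-27h_i}2\sim\frac94h,\qquad w=R+1-\frac{h_i}4\sim2h.
\]
These are integers, and $2\le w\le R$. The size $m$ of the class is at least $\lfloor p/6\rfloor\sim\frac{21}4h$, so $m>2R+1$. Identify the class with $\Z_m$. Call two indices \emph{near} if they are in the same class and their difference lies in $[-R,R]$, and \emph{far} otherwise. Each $i$ is near to $2R+1$ indices, including itself, and far from exactly $27h_i$ indices.

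\medskip\noindent\emph{2) The pieces.}
There are four kinds.

(a) One piece is the block $J$ at $(\infty,\infty)$. A second piece has the blocks $\sigma e_i\one\T$ at $(\infty,i^\sigma)$, for all $i$ and $\sigma$. The nonzero blocks in the sum of their squares are
\begin{equation}\label{border}
(p+1)J+\sum_i64h_i\,e_ie_i\T\ \text{ at }(\infty,\infty),\qquad
\sigma\tau(p+1)J\ \text{ at }(i^\sigma,i^\tau).
\end{equation}

(b) For each $i$ choose a bijection $j\mapsto t_{ij}$ from the indices far from $i$ to the $27h_i$ vectors $u_r\otimes f_c$ with $5\le c\le31$. For each far pair $i<j$, take the piece with blocks $\varepsilon_{\sigma\tau}t_{ij}t_{ji}\T$ at $(i^\sigma,j^\tau)$. Its square is block diagonal. The block at each of $i^+,i^-$ is $64h_j\,t_{ij}t_{ij}\T$, and symmetrically for $j$.

(c) Each class gets four pieces, one for each line of the following table.
\[
\begin{array}{c|c|c}
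(\sigma,\tau)&D&(c,c')\\ \hline
(+,+)&[1,w]&(1,2)\\
(-,-)&[1,w]&(1,2)\\
(+,-)&[1,w]&(3,3)\\
(+,-)&[2-w,0]&(4,4)
\end{array}
\]
Take $W$ from Lemma~\ref{Lband} for the set $D\subseteq\Z_m$, with blocks of order $h_i$. Let $Z$ have the blocks $W_{ij}\otimes f_cf_{c'}\T$ at $(i^\sigma,j^\tau)$, for $i,j$ in the class, and zeros elsewhere. The piece is $Z+Z\T$. We have $Z^2=0$, because $c\ne c'$ in the first two lines and $\sigma\ne\tau$ in the last two. So the square of the piece is $ZZ\T+Z\T Z$, which is block diagonal. At each cell $i^\pm$ the four squares add up to
\[
32h_i\,I\otimes\sum_{c=1}^4w_cf_cf_c\T,\qquad\text{where }w_1=w_2=w_3=w,\quad w_4=w-1.
\]

(d) Let $x=i^\sigma$. Of the $4R+2$ positions $(x,j^\tau)$ with $j$ near $i$, the pieces in (c) fill $4w-1$, none of them twice. There remain $4R-4w+3=h_i-1$ positions $(x,x')$, including $(x,x)$. Assign to them bijectively the vectors $u_r\otimes f_0$ with $r\ge1$, and denote the vector of $(x,x')$ by $v_{xx'}$. For each remaining unordered pair $\{x,x'\}$, with $x=x'$ allowed, take the piece with the block $v_{xx'}v_{x'x}\T$ at $(x,x')$. The squares of these pieces are block diagonal. Since $x$ and $x'$ have the same size, the squares add up at $x$ to
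\[
32h_i\sum_{r\ge1}u_ru_r\T\otimes J=32h_i(h_iI-J)\otimes J.
\]

Every position has now been filled exactly once. At $\infty$ the two pieces in (a) use the span of $\one$ and its orthogonal complement. At any other cell, different pieces use the spans of disjoint sets of the vectors $u_r\otimes f_c$, with $u_0\otimes f_0=\one$ going to (a). So Lemma~\ref{Lpieces} applies to the sum $M$ of all the pieces. The diagonal blocks of $M$ are $J$ and $v_{xx}v_{xx}\T$, so $M$ has unit diagonal.

\medskip\noindent\emph{3) The inner products.}
Outside the diagonal blocks, the only nonzero blocks of $M^2$ are the blocks $-(p+1)J$ in \eqref{border}. It remains to examine the diagonal blocks.

The numbers $64h_j$ lie in an interval of length $128L$, and $L\sqrt{h\log h}=o(h)$. By Lemma~\ref{Lbalance} we can order $e_1,\dots,e_p$ and choose the bijections in (b) so that, entrywise,
\begin{align*}
\sum_i64h_i\,e_ie_i\T&=\mu\bigl((p+1)I-J\bigr)+o(h),\\
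\sum_{j\text{ far from }i}64h_j\,t_{ij}t_{ij}\T&=\mu_ih_i\,I\otimes\sum_{c=5}^{31}f_cf_c\T+o(h),
\end{align*}
where the means $\mu$ and $\mu_i$ are $64h+O(L)$. The off-diagonal entries of $(M^2)_{\infty\infty}$ are then $p+1-\mu+o(h)=-\frac{65}2h+o(h)<0$.

The block of $M^2$ at a cell $i^\pm$ is, up to $o(h)$ in each entry,
\[
(p+1)J+32h_i(h_iI-J)\otimes J
+h_i\,I\otimes\Bigl(32\sum_{c=1}^4w_cf_cf_c\T+\mu_i\sum_{c=5}^{31}f_cf_c\T\Bigr).
\]
Consider its entry for two distinct vertices $(\alpha,\beta)$ and $(\alpha',\beta')$. If $\alpha\ne\alpha'$, the entry is
\[
p+1-32h_i+o(h)=-\tfrac12h+o(h)<0.
\]
If $\alpha=\alpha'$, then $\beta\ne\beta'$. Since $32w_c\sim64h$ and $\mu_i\sim64h$, the entry is
\[
32h^2+64h^2\sum_{c=1}^{31}f_c(\beta)f_c(\beta')+o(h^2)=-32h^2+o(h^2)<0.
\]

\medskip\noindent\emph{4) The row sums.}
Every block in (b), (c) and (d) has zero row sums. In (a) we have $e_i\T\one=0$, and the contributions of $i^+$ and $i^-$ to a row of $V_\infty$ cancel. Therefore
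\[
M\one_{V\setminus V_\infty}=0,\qquad M\one_{V_\infty}=(p+1)\one_{V_\infty}.
\]
So $M$ is obtuse, and $y=\one_{V\setminus V_\infty}-\one_{V_\infty}$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
The upper bounds come from \cite{GJLR} and Theorem~\ref{Teven}, and $k\le20$ was treated in Section~\ref{Ssmall}. For large odd $k$, apply Theorem~\ref{Tconstr} with $n=2k-2$. For large even $k$, apply it with $n=2k-4$ and use Lemma~\ref{Ladd}.
\end{proof}

\section{On $\Gr(n,k,\ell)$}\label{Sell}

In this section $\ell\ge2$ is fixed, and implied constants may depend on $\ell$. Note that $c_\ell$ is the maximum of $t(1-t)^{\ell-1}$ on $[0,1]$, attained only at $t=1/\ell$.

Let $G$ have order $n>\ell$. For $j\le\ell$ let $m_j(G)$ be the minimum of $|N[x]\setminus N[Y]|$ over $|Y|=j$ and $x\notin Y$. This is nonincreasing in $j$.

\begin{lemma}\label{Lm}
We have $\min\{m_{\ell-1}(G),2m_\ell(G)\}\le d_\ell(G)\le m_{\ell-1}(G)$.
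\end{lemma}

\begin{proof}
For the upper bound, compare $Y\cup\{x\}$ with $Y$. For the lower bound, let $X\ne Y$ and $|Y|\le|X|\le\ell$, and choose $x\in X\setminus Y$. If $|Y|<\ell$, then $N[X]\setminus N[Y]$ has at least $m_{\ell-1}(G)$ elements. Otherwise $Y\setminus X$ is also nonempty, and each of $N[X]\setminus N[Y]$ and $N[Y]\setminus N[X]$ has at least $m_\ell(G)$ elements.
\end{proof}

The next bound is the averaging argument familiar from superimposed codes, cf.\ \cite{DRR}.

\begin{lemma}\label{Lavg}
Every graph of order $n\ge\ell$ satisfies
\[
d_\ell(G)\le c_\ell\,\frac{(n+1-\ell/2)^\ell}{(n-1)(n-2)\cdots(n-\ell+1)}=c_\ell n+O(1).
\]
\end{lemma}

\begin{proof}
Average $|N[x]\setminus N[\{y_1,\dots,y_{\ell-1}\}]|$ over all $\ell$-tuples of distinct vertices. A vertex $v$ with $|N[v]|=s$ is counted for $s(n-s)(n-s-1)\cdots(n-s-\ell+2)$ tuples. If this number is nonzero, the inequality of arithmetic and geometric means bounds it by $s(n+1-\ell/2-s)^{\ell-1}\le c_\ell(n+1-\ell/2)^\ell$.
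\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tell}(i)]
Lemma~\ref{Lavg} and \eqref{char} give $\Xi(k,\ell)\le k/(1-c_\ell)+O(1)$.

For the lower bound we use generalized Paley graphs. Let $n$ be large. By the prime number theorem for a fixed progression, with the classical error term, there is a prime $q\equiv1\pmod{2\ell}$ with $n<q\le n+n/\log n$. Join two elements of $\F_q$ if their difference is a nonzero $\ell$th power. This defines a graph, as $-1$ is an $\ell$th power.

Let $\chi$ be a multiplicative character of order $\ell$. For $v\ne x$, the indicator of adjacency is $\ell^{-1}\sum_{a=0}^{\ell-1}\chi^a(v-x)$. Weil's bound \cite[Theorem~5.41]{LN} says that $|\sum_v\prod_{i=1}^r\chi^{a_i}(v-x_i)|\le(r-1)\sqrt q$ for $r\ge1$, distinct $x_i$ and $0<a_i<\ell$. Expanding the product of indicators, we get
\[
|N[x]\setminus N[Y]|=\frac q\ell\Bigl(1-\frac1\ell\Bigr)^{|Y|}+O(\sqrt q)\qquad(x\notin Y,\ |Y|\le\ell).
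\]
Delete $q-n$ vertices at random. By \eqref{hoeff}, with positive probability each of these $O(q^{\ell+1})$ sets loses its expected number of elements, up to an error $O(\sqrt{(q-n)\log q})=O(\sqrt n)$. The remaining graph $G$ has order $n$ and
\[
m_{\ell-1}(G)=c_\ell n+O(\sqrt n),\qquad m_\ell(G)=(1-1/\ell)c_\ell n+O(\sqrt n).
\]
Lemma~\ref{Lm} gives $d_\ell(G)\ge c_\ell n-O(\sqrt n)$. By \eqref{char}, $G\in\Gr(n,k,\ell)$ when $n=\lfloor k/(1-c_\ell)-C\sqrt k\rfloor$, for a suitable constant $C$ and large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tell}(ii)]
By Lemma~\ref{Lavg},
\begin{align*}
4d_2(G)&\le\frac{n^2}{n-1}<n+2&&(n\ge3),\\
27d_3(G)&\le\frac{4(n-\frac12)^3}{(n-1)(n-2)}<4n+7&&(n\ge16).
\end{align*}
So $4d_2(G)\le n+1$ and $27d_3(G)\le4n+6$. The two upper bounds now follow from \eqref{char}.

Let $\ell\in\{2,3\}$ and $r\ge2$, and equip $\F_\ell^{2r}$ with a nondegenerate alternating form. Let $G$ be the symplectic graph, whose vertices are the one-dimensional subspaces, two of them being adjacent when they are orthogonal. Then $n=(\ell^{2r}-1)/(\ell-1)$, and $N[x]$ consists of the one-dimensional subspaces of $x^\perp$. Every vertex $y\ne x$ defines, up to a scalar, a nonzero linear functional on $x^\perp$.

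Over $\F_2$, one nonzero functional is nonzero on half of the space, and two are both nonzero on at least a quarter of it. Over $\F_3$, two nonzero functionals are both nonzero on at least $4/9$ of the space. Three are all nonzero on at least $2/9$ of it, the possible proportions being $2/3$, $4/9$, $8/27$ and $2/9$. In both cases $m_{\ell-1}(G)$ and $2m_\ell(G)$ are at least $c_\ell\ell^{2r}/(\ell-1)$, and by Lemma~\ref{Lm} so is $d_\ell(G)$.

For $\ell=2$ this lower bound is $(n+1)/4$. So $G\in\Gr(n,k,2)$ for $k=3\cdot4^{r-1}$, and $n=\frac43k-1$. For $\ell=3$ it is the integer $(4n+2)/27$. So $G\in\Gr(n,k,3)$ for $k=(23n+25)/27$, and $n=\lfloor(27k-21)/23\rfloor$.
\end{proof}

For $\ell\ge4$ no graph comes this close to the averaging bound. The last step of the following proof is a moment argument in the style of the Sidelnikov and Levenshtein bounds for codes.

\begin{thm}\label{Tsqrt}
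For each $\ell\ge4$ there is $\kappa>0$ such that every graph of sufficiently large order $n$ satisfies $d_\ell(G)\le c_\ell n-\kappa\sqrt n$.
\end{thm}

\begin{proof}
Let $e=\max\{1,c_\ell n-d_\ell(G)\}$. We must bound $e/\sqrt n$ from below, so we may assume that $e\le\sqrt n$. Let $f_x$ be the indicator function of $N[x]$, and put $g_x=1-f_x$, $g_Y=\prod_{y\in Y}g_y$ and $p_v=|N[v]|/n$. Whenever $x\notin\{y_1,\dots,y_{\ell-1}\}$, we have
\[
\sum_vf_x(v)g_{y_1}(v)\cdots g_{y_{\ell-1}}(v)\ge c_\ell n-e.
\]
Fix some of these $\ell$ vertices and choose the others independently and uniformly. If the fixed vertices respect the condition on $x$, it fails with probability $O(1/n)$, and the left-hand side is always nonnegative. Taking expectations gives, for $|Y|\le\ell-1$ and $x\notin Y$,
\begin{align}
\sum_vf_x(v)g_Y(v)(1-p_v)^{\ell-1-|Y|}&\ge c_\ell n-O(e),\label{av1}\\
\sum_vg_Y(v)\,p_v(1-p_v)^{\ell-1-|Y|}&\ge c_\ell n-O(e).\label{av2}
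\end{align}

\medskip\noindent\emph{1) Products of at most four rows.}
On $[0,1]$, the function $c_\ell-t(1-t)^{\ell-1}$ is at least a positive constant times $(t-1/\ell)^2$. So \eqref{av2} with $Y=\emptyset$ gives $\sum_v(p_v-1/\ell)^2=O(e)$. Let $\rho$ be the mean of the $p_v$, let $\delta_v=p_v-\rho$, and put $\eta=e+\sum_v|\delta_v|$. Then, with the Euclidean norm,
\[
\rho=1/\ell+o(1),\qquad\|\delta\|^2=O(e),\qquad\eta\le e+\sqrt n\,\|\delta\|=o(n).
\]
Replacing $p_v$ by $\rho$ in \eqref{av1} and \eqref{av2} changes the sums by $O(\eta)$. Since $c_\ell\ge\rho(1-\rho)^{\ell-1}$, we obtain for $|Y|\le3$ and $x\notin Y$
\[
\sum_vf_xg_Y\ge n\rho(1-\rho)^{|Y|}-O(\eta),\qquad
\sum_vg_Y\ge n(1-\rho)^{|Y|}-O(\eta).
\]
Here we used $\ell\ge4$. In terms of $D(Y)=\sum_vg_Y-n(1-\rho)^{|Y|}$, these inequalities say that $D(Y\cup\{x\})\le D(Y)+O(\eta)$ and $D(Y)\ge-O(\eta)$. As $D(\emptyset)=0$, it follows that $|D(Y)|=O(\eta)$ for $|Y|\le3$, and $D(Y)\le O(\eta)$ for $|Y|=4$.

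Put $\phi_x=g_x-(1-\rho)=\rho-f_x$ and $\phi_Y=\prod_{y\in Y}\phi_y$. For nonempty $Y$ we have $\sum_v\phi_Y=\sum_{Z\subseteq Y}(\rho-1)^{|Y\setminus Z|}D(Z)$. Hence
\begin{equation}\label{corr}
\Bigl|\sum_v\phi_Y\Bigr|=O(\eta)\quad(1\le|Y|\le3),\qquad
\sum_v\phi_Y\le O(\eta)\quad(|Y|=4).
\end{equation}

\medskip\noindent\emph{2) The graph is almost regular.}
We show that $\eta=O(e)$. The matrix $\Phi=(\phi_x(v))$ is symmetric. The diagonal entries of $\Phi^2$ are at most $n$, and by \eqref{corr} the others are $o(n)$. So $\Phi$ has operator norm $o(n)$. Since $\sum_v\delta_v=0$, we have
\[
\sum_vf_x(v)=n(\rho+\delta_x),\qquad
\sum_vg_x(v)\delta_v=-\sum_vf_x(v)\delta_v=(\Phi\delta)_x.
\]
Take \eqref{av1} with $Y=\emptyset$ and \eqref{av2} with $Y=\{x\}$, and expand the functions of $p_v$ to first order about $\rho$. The remainders contribute $O(\|\delta\|^2)=O(e)$. Using $c_\ell\ge\rho(1-\rho)^{\ell-1}$ again, we find that both
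\[
(1-\rho)^{\ell-1}n\delta_x\qquad\text{and}\qquad-\rho(1-\rho)^{\ell-2}n\delta_x
\]
are at least $-O(e+|(\Phi\delta)_x|)$. Consequently $n\|\delta\|\le O(e\sqrt n)+o(n)\|\delta\|$. Thus $\|\delta\|=O(e/\sqrt n)$ and $\eta=O(e)$.

\medskip\noindent\emph{3) The moment argument.}
Consider the $N=\binom n2$ vectors $\phi_S\in\mathbb R^n$ with $|S|=2$, and let $\Gamma$ be their Gram matrix. Its off-diagonal entries are at most some positive $\tau=O(e)$. For disjoint pairs this is \eqref{corr}. For pairs with a common vertex $x$ it follows from \eqref{corr} and the identity $\phi_x^2=\rho(1-\rho)+(2\rho-1)\phi_x$. As $\phi_x$ takes only the values $\rho$ and $\rho-1$, the diagonal entries lie between $\gamma n$ and $n$ for a constant $\gamma>0$.

Let $\xi$ be a uniformly chosen entry of $\Gamma$. Both $\Gamma$ and its entrywise cube are positive semidefinite, so $\mathbb E\xi\ge0$ and $\mathbb E\xi^3\ge0$. Since $\Gamma$ has rank at most $n$, we also have $\mathbb E\xi^2\ge(\operatorname{tr}\Gamma)^2/(nN^2)\ge\gamma^2n$. If $\tau>\sqrt n/2$, we are done. Otherwise
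\begin{align*}
\mathbb E\bigl[(\xi-\tau)(\xi+\sqrt n)^2\bigr]
&=\mathbb E\xi^3+(2\sqrt n-\tau)\mathbb E\xi^2+(n-2\tau\sqrt n)\mathbb E\xi-\tau n\\
&\ge\gamma^2n^{3/2}-\tau n.
\end{align*}
Only the diagonal entries can contribute positively to the left-hand side, so it is at most $O(n^3/N)=O(n)$. Hence $\tau\ge\gamma^2\sqrt n-O(1)$. As $\tau=O(e)$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tell}(iii)]
If $G\in\Gr(n,k,\ell)$ and $k$ is large, then \eqref{char} and Theorem~\ref{Tsqrt} give $(1-c_\ell)n\le k-\kappa\sqrt n\le k-\kappa\sqrt k$. The matching lower bound is part (i).
\end{proof}

\begin{problem}
Does \eqref{formula} hold for every $k\ge3$? For $\ell=2$ and $\ell=3$, is the difference $k/(1-c_\ell)-\Xi(k,\ell)$ unbounded?
\end{problem}

\end{document}
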